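\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=2.5cm]{geometry}

\title{A short construction of the Moyal algebra \\
       of tempered distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\del}{\partial}
\newcommand{\x}{\times}
\newcommand{\tc}{\diamond}
\newcommand{\Fbar}{\widetilde{F}}
\newcommand{\ovl}{\overline}
\newcommand{\duo}[2]{\langle#1,#2\rangle}
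\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lema}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remk}{Remark}

\begin{document}

\maketitle

\begin{abstract}
Gracia-Bond\'{\i}a and V\'arilly showed that the multipliers of the
Schwartz space under the twisted product form a Fourier-invariant
$*$-algebra, containing the polynomials, the compactly supported
distributions and, more generally, the dual of a function space
$\sO_T$. A short proof is given. Its analytic content is one pointwise
inequality, which yields $\sV_k' \x \sS \subset \sV_{-k}$ for a scale
of function spaces indexed by all the integers. The regularity of
twisted products is read off at one end of the scale, and the
multiplier property at the other.
\end{abstract}

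\section{Introduction}
\label{sec:intro}

Quantum observables, regarded as functions on phase space, are
multiplied by means of the twisted product. The integral that defines
this product diverges for position and momentum, so an extension to
distributions is needed. Antonets~\cite{Antonets78} proposed to use
the multipliers of the Schwartz algebra; these were studied by
Kammerer~\cite{Kammerer86}, Maillard~\cite{Maillard86}, and
Gracia-Bond\'{\i}a and V\'arilly~\cite{GBV88}. The main theorem
of~\cite{GBV88} says that the two-sided multipliers form a $*$-algebra
$\sM$, invariant under the Fourier transformation, which contains the
Schwartz functions, the polynomials and the distributions of compact
support. In its full form \cite[Theorems 3, 4 and Corollary 1]{GBV88}
it says more: the product of a tempered distribution and a test
function lies in a space $\sO_T$ of smooth functions and is separately
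continuous in its factors, and $\sM$ contains the dual space $\sO_T'$,
as well as Schwartz's spaces $\sO_M'$ and~$\sO_C$. We prove all of
these assertions.

The argument of~\cite{GBV88} has several stages. Regularity is deduced
from the structure theorem for tempered distributions, by two
inductions on commutation rules. The inclusion $\sO_T' \subset \sM$
then comes from transposing the map $T \mapsto T \x f$, using
reflexivity, two lemmas on normal spaces of distributions and the
uniqueness of continuous extensions. For $\sO_C$, a reflexivity theorem
of Grothendieck is invoked. Soloviev~\cite{Soloviev12} later replaced
the estimates by the theory of tensor products of nuclear spaces,
keeping the transposition step. His method covers many test function
spaces; for the Schwartz space it gives the weaker statements with
$\sO_M$ in place of~$\sO_T$.

Here these stages are replaced by one application of the Leibniz rule.
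The twisted convolution has the kernel $e^{iu'Jt} f(u - t)$.
Differentiating it in either variable costs one power of the other
variable, and since $f$ decreases rapidly, any power of $u$ may be
traded for the same power of~$t$. The exponent traded may have either
sign: one sign gives the regularity theorem, and the other gives
$\sO_T' \subset \sM$.

The kernel formula is that of \cite[Theorem~1]{GBV88}. Estimating a
functional directly on the translates of a test function is the
classical way to treat ordinary convolution; see~\cite{Horvath66}, or
\cite[Proposition~3.2]{Soloviev20} for ultradistributions. A direct
estimate for the twisted convolution of a Schwartz function with a
rapidly decreasing \emph{function} appears in
\cite[Lemma~2.6]{HernandezR22}. Our algebraic steps follow
\cite{GBV88,Soloviev11}, except that we handle the involution by formal
adjoints. What we believe to be new is Proposition~\ref{pr:scale}, and
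the derivation of both theorems from it. No result on twisted products
is assumed.

The plan is the following. Sec.~\ref{sec:spaces} fixes the products and
the function spaces. Sec.~\ref{sec:regularity} contains the estimate
and its two consequences. In Sec.~\ref{sec:Moyal} we assemble the
algebra~$\sM$.

\section{The products and the spaces $\sV_k$}
\label{sec:spaces}

We keep the conventions of~\cite{GBV88}. Thus
$J = \bigl(\begin{smallmatrix} 0 & 1_N \\ -1_N & 0
\end{smallmatrix}\bigr)$, the symplectic form on $\bR^{2N}$ is $u'Jv$,
and $du$ is $(2\pi)^{-N}$ times Lebesgue measure. The Schwartz space of
$\bR^{2N}$ is $\sS_2$; its dual $\sS_2'$ has the strong topology, and
the pairing $\duo{T}{h}$ is bilinear. A star denotes complex
conjugation, and $\check f(u) := f(-u)$. The Fourier transforms are
$$
\sF f(u) := \int f(t)\, e^{-it'u} \,dt, \qquad
Ff(u) := \sF f(Ju), \qquad \Fbar f(u) := \sF f(-Ju).
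$$
They extend as usual to $\sS_2'$, where
$\duo{FT}{h} = \duo{T}{\Fbar h}$. By Fourier inversion,
$F^2 = \Fbar^2 = \mathrm{Id}$.

\begin{defn}
The \emph{twisted product} and the \emph{twisted convolution} of
$f,g \in \sS_2$ are
\begin{align*}
(f \x g)(u) &:= \iint f(v)\, g(t)\, e^{i(u'Jv + v'Jt + t'Ju)} \,dv\,dt,
\\
(f \tc g)(u) &:= \int f(t)\, e^{iu'Jt} g(u - t) \,dt
= \int f(u - t)\, e^{-iu'Jt} g(t) \,dt.
\end{align*}
\end{defn}

Integrating first over $v$, or first over $t$, and conjugating the
definitions, we find
\begin{equation}
f \x g = Ff \tc g = f \tc \Fbar g, \qquad
(f \x g)^* = g^* \x f^*, \qquad (f \tc g)^* = g^* \tc f^*.
\label{eq:switch}
\end{equation}

Put $w(u) := 1 + |u|$. The topology of $\sS_2$ is given by the norms
$\|f\|_n := \max_{|\al|\leq n} \sup w^n |\del^\al f|$.

\begin{defn}
For $k \in \bZ$, let $\sV_k$ be the space of smooth functions for which
the norms
$$
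p_{k,m}(\vf) := \max_{|\al|\leq m}\, \sup_u\,
w(u)^{-k-|\al|}\, |\del^\al \vf(u)|, \qquad m \in \bN,
$$
are finite, topologized by these norms. The union of this increasing
family, with the inductive limit topology, is~$\sO_T$.
\end{defn}

The $k$th space used in~\cite{GBV88} lies between our $\sV_{2k-1}$ and
$\sV_{2k}$, with continuous inclusions, so both families give the
same~$\sO_T$. Allowing negative indices brings in the Schwartz space
too: since
\begin{equation}
\|h\|_m \leq p_{-2m,m}(h), \qquad p_{k,m}(h) \leq \|h\|_{m+|k|},
\label{eq:norms}
\end{equation}
we have $\sS_2 = \bigcap_{k\in\bZ} \sV_k$, topologically.

Let $q_{k,m}$ be defined like $p_{k,m}$ with the weight $w^{-k}$, and
let $B_k^m$ be the space of $C^m$ functions on which it is finite. Then
$\sO_C = \bigcup_k \bigcap_m B_k^m$ and
$\sO_M = \bigcap_m \bigcup_k B_k^m$, with the inductive topology on
unions and the projective topology on intersections. Write $\sE_2$ for
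$C^\infty(\bR^{2N})$. As $q_{k+m,m} \leq p_{k,m}$, the inclusions
$\sS_2 \subset \sO_T \subset \sO_M \subset \sE_2$ are continuous. If
$\chi \in C_c^\infty$ equals $1$ on the unit ball and
$0 < \eps \leq 1$, then $\vf_\eps(u) := (1 - \chi(\eps u))\vf(u)$
vanishes for $|u| \leq 1/\eps$. Hence
$p_{k+1,m}(\vf_\eps) \leq C\eps\, p_{k,m}(\vf)$, and likewise for~$q$.
So $C_c^\infty$ is dense in $\sO_T$ and $\sO_M$, as it is in $\sE_2$,
and restriction of functionals gives inclusions
\begin{equation}
\sE_2' \subset \sO_M' \subset \sO_T' \subset \sS_2'.
\label{eq:duals}
\end{equation}

\section{Growth and decay of twisted products}
\label{sec:regularity}

\begin{defn}
\label{df:products}
For $f \in \sS_2$, let $K_f(u,t) := e^{iu'Jt} f(u - t)$. For
$T \in \sS_2'$, define the functions
\begin{alignat*}{2}
(T \tc f)(u) &:= \duo{T}{K_f(u,\cdot)}, &\qquad
T \x f &:= T \tc \Fbar f,
\\
f \tc T &:= (T^* \tc f^*)^*, &\qquad f \x T &:= (T^* \x f^*)^*.
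\end{alignat*}
\end{defn}

By \eqref{eq:switch}, these extend the products on~$\sS_2$. We check in
Proposition~\ref{pr:duality} that they coincide with the products
defined by duality in~\cite{GBV88}.

\begin{lema}
\label{lm:kernel}
For $k \in \bZ$, $m \in \bN$ and any multi-index $\bt$, there is a
constant $C$ such that, for all $f \in \sS_2$ and $u \in \bR^{2N}$,
$$
p_{k,m}\bigl( \del_u^\bt K_f(u,\cdot) \bigr)
\leq C\, w(u)^{|\bt|-k}\, \|f\|_{m+|\bt|+|k|}.
$$
\end{lema}

\begin{proof}
Let $|\al| \leq m$ and $n := m + |\bt| + |k|$. A $t$-derivative of
$e^{iu'Jt}$ brings down a factor linear in $u$, and a $u$-derivative a
factor linear in~$t$. The Leibniz rule therefore gives
$$
|\del_t^\al \del_u^\bt K_f(u,t)|
\leq C\, w(u)^{|\al|}\, w(t)^{|\bt|}\, w(u - t)^{-n}\, \|f\|_n.
$$
By the triangle inequality, both $w(u)/w(t)$ and its reciprocal are at
most $w(u - t)$ (Peetre's inequality). Since
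$r := |\al| - |\bt| + k$ satisfies $|r| \leq n$, we get
$w(u - t)^{-n} \leq w(u)^{-r} w(t)^r$, and so
$$
|\del_t^\al \del_u^\bt K_f(u,t)|
\leq C\, w(u)^{|\bt|-k}\, w(t)^{k+|\al|}\, \|f\|_n.
$$
This is the assertion.
\end{proof}

\begin{prop}
\label{pr:scale}
Let $k \in \bZ$ and $m \in \bN$, and let $T \in \sS_2'$ satisfy
\begin{equation}
|\duo{T}{h}| \leq A\, p_{k,m}(h) \quad\text{for all } h \in \sS_2.
\label{eq:bound}
\end{equation}
Then each of the four products of $T$ with $f \in \sS_2$ lies in
$\sV_{-k}$. For each $l$, its norm $p_{-k,l}$ is at most $CA\|f\|_n$,
where $C$ and $n$ do not depend on $T$, $A$ or~$f$.
\end{prop}

\begin{proof}
By the Lemma and \eqref{eq:norms}, each $\del_u^\bt K_f(u,\cdot)$ stays
bounded in $\sS_2$ when $u$ stays bounded. By Taylor's formula,
$u \mapsto K_f(u,\cdot)$ is then a smooth map into~$\sS_2$. Thus
$T \tc f$ is smooth, and
$$
|\del^\bt (T \tc f)(u)| = |\duo{T}{\del_u^\bt K_f(u,\cdot)}|
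\leq CA\, w(u)^{|\bt|-k}\, \|f\|_{m+|\bt|+|k|}.
$$
The other three products reduce to this one, since conjugation
preserves all our norms and $\Fbar$ is continuous on~$\sS_2$.
\end{proof}

We now use this with $k$ negative, and then with $k$ positive.

\begin{thm}
\label{th:growth}
The four products are separately continuous bilinear maps from
$\sS_2' \x \sS_2$ into~$\sO_T$.
\end{thm}

\begin{proof}
Any $T \in \sS_2'$ satisfies
$|\duo{T}{h}| \leq A\|h\|_m \leq A\,p_{-2m,m}(h)$ for some $A$ and~$m$.
So its products with $f$ lie in $\sV_{2m}$, and are continuous in~$f$.

By the Banach--Steinhaus theorem, the same $A$ and $m$ serve for all
$T$ in a bounded subset of~$\sS_2'$. For fixed $f$, each product thus
takes bounded subsets of $\sS_2'$ to bounded subsets of~$\sO_T$. The
strong dual of a reflexive Fr\'echet space, such as $\sS_2$, is
bornological \cite[IV.6.6]{Schaefer66}; that is, a linear map from it
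to a locally convex space is continuous if it takes bounded sets to
bounded sets. This gives continuity in~$T$.
\end{proof}

\begin{thm}
\label{th:decay}
If $S \in \sO_T'$, the four products of $S$ with $f \in \sS_2$ lie in
$\sS_2$, and depend continuously on~$f$.
\end{thm}

\begin{proof}
$S$ is continuous on every $\sV_k$, so for every $k$ it satisfies
\eqref{eq:bound} with some $A$ and~$m$. Its products with $f$ therefore
lie in $\bigcap_k \sV_{-k} = \sS_2$, and each norm $p_{-k,l}$ of them
is dominated by a Schwartz norm of~$f$.
\end{proof}

\begin{remk}
\label{rk:Schwartz}
A function $g \in \sS_2$ satisfies \eqref{eq:bound} for every
$k \geq 0$, with $m = 0$ and
$A = \int w^k |g| \leq C\|g\|_{k+2N+1}$. Hence both products map
$\sS_2 \x \sS_2$ continuously into $\sS_2$; no separate proof of this
is needed.
\end{remk}

\section{The Moyal algebra}
\label{sec:Moyal}

No further estimate of a twisted product is required. We begin with the
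formal rules.

\begin{prop}
\label{pr:duality}
Both products are associative on~$\sS_2$. For $T \in \sS_2'$ and
$f,h \in \sS_2$,
\begin{gather}
\duo{T \tc f}{h} = \duo{T}{\check f \tc h}, \qquad
\duo{f \tc T}{h} = \duo{T}{h \tc \check f},
\label{eq:dual-convol}
\\
\duo{T \x f}{h} = \duo{T}{f \x h}, \qquad
\duo{f \x T}{h} = \duo{T}{h \x f},
\label{eq:dual-product}
\\
FT \tc f = T \x f.
\label{eq:Fourier}
\end{gather}
\end{prop}

\begin{proof}
With either bracketing, $(f \tc g \tc h)(u)$ equals
$$
\iint f(x)\, g(y)\, h(z)\, e^{i(y'Jx + z'Jx + z'Jy)} \,dx\,dy,
\qquad z := u - x - y.
$$
Then $(f \x g) \x h = Ff \tc g \tc \Fbar h = f \x (g \x h)$,
by~\eqref{eq:switch}.

By Lemma~\ref{lm:kernel}, each Schwartz norm of $K_f(u,\cdot)$ grows at
most polynomially in~$u$. So the integral
$\int h(u)\, K_f(u,\cdot) \,du$ converges in $\sS_2$, and its value is
$\check f \tc h$. Applying $T$ gives the first formula
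in~\eqref{eq:dual-convol}. Replacing $f$ by $\Fbar f$, whose reflection
is $Ff$, gives the first formula in~\eqref{eq:dual-product}. The second
formulas follow by conjugation.

Finally, the identity $Fg \tc f = g \tc \Fbar f$, for all
$g \in \sS_2$, says that
$\Fbar(K_f(u,\cdot)) = K_{\Fbar f}(u,\cdot)$. Applying $T$ to both
sides gives~\eqref{eq:Fourier}.
\end{proof}

\begin{defn}
Let $\sM_L$ consist of those $S \in \sS_2'$ with
$S \x \sS_2 \subset \sS_2$, or equivalently
$S \tc \sS_2 \subset \sS_2$. Let $\sM_R$ consist of those with
$\sS_2 \x S \subset \sS_2$; thus $\sM_R = \sM_L^*$. The \emph{Moyal
algebra} is $\sM := \sM_L \cap \sM_R$.
\end{defn}

\begin{thm}
\label{th:main}
\begin{enumerate}
\item[\textup{(1)}]
$\sM$ is a unital associative $*$-algebra under the product given by
\begin{equation}
\duo{R \x S}{h} := \duo{R}{S \x h} = \duo{S}{h \x R},
\qquad h \in \sS_2,
\label{eq:M-product}
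\end{equation}
which extends the twisted product of~$\sS_2$.
\item[\textup{(2)}]
Each of $\sF$, $F$ and $\Fbar$ maps $\sM$ onto itself.
\item[\textup{(3)}]
$\sM$ contains $\sO_T'$, $\sO_M'$, $\sE_2'$ and~$\sO_C$. In particular,
it contains $\sS_2$ and all polynomials.
\end{enumerate}
\end{thm}

\begin{proof}
(1) For $T \in \sS_2'$, write $L_T f := T \x f$. This operator
determines $T$, since $\duo{T}{h} = (T \tc \check h)(0)$. If
$S \in \sM_L$, then $L_S$ is continuous on $\sS_2$ by the closed graph
theorem, being continuous into~$\sO_T$. So
$\duo{T \x S}{h} := \duo{T}{S \x h}$ defines a tempered distribution;
by \eqref{eq:dual-product}, it agrees with the earlier product when
either factor is in~$\sS_2$. Associativity on $\sS_2$ and
\eqref{eq:dual-product} give $S \x (f \x h) = (S \x f) \x h$, whence
$$
\duo{(T \x S) \x f}{h} = \duo{T}{S \x (f \x h)}
= \duo{T}{(S \x f) \x h} = \duo{T \x (S \x f)}{h}.
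$$
That is, $L_{T \x S} = L_T L_S$. Thus $\sM_L$ is an associative
algebra. Its unit is the constant function $\one = \one^*$, because
$\one \x f = F\one \tc f = \dl \tc f = f$.

For any $T$, the operator $L_{T^*}$ is the formal adjoint of~$L_T$:
$$
\duo{L_T f}{g^*} = \duo{T}{f \x g^*} = \ovl{\duo{T^*}{g \x f^*}}
= \ovl{\duo{L_{T^*} g}{f^*}}.
$$
If $R,S \in \sM$, the formal adjoint of $L_R L_S$ is $L_{S^*} L_{R^*}$.
Therefore $(R \x S)^* = S^* \x R^*$. This lies in $\sM_L$, so
$R \x S \in \sM$. Also,
$\duo{R \x S}{h} = \ovl{\duo{S^*}{R^* \x h^*}} = \duo{S}{h \x R}$,
which is the second equality in~\eqref{eq:M-product}.

(2) By \eqref{eq:Fourier}, $F$ maps $\sM_L$ into itself. So does
$S \mapsto S \circ J$: since $J$ preserves the measure and the
symplectic form, $(S \circ J) \tc (f \circ J) = (S \tc f) \circ J$. Now
$F$, $\sF^{-1}$, $\Fbar$ and $\sF$ are the maps
$S \mapsto (FS) \circ J^j$ for $j = 0,1,2,3$, so all four
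preserve~$\sM_L$. Conjugation interchanges $F$ with $\Fbar$ and $\sF$
with $\sF^{-1}$, so they preserve $\sM_R$ as well. The inverse of each
of them is again one of the four.

(3) The three dual spaces lie in $\sM$ by Theorem~\ref{th:decay}
and~\eqref{eq:duals}. If $a \in \sO_C$, choose $l$ so large that
$b := (1 + |u|^2)^{-l} a$ and all its derivatives are integrable. Then
$g := \sF b$ is continuous and rapidly decreasing, and
$\sF a = (1 - \Delta)^l g$. The functional
$\vf \mapsto \int g\, (1 - \Delta)^l \vf$ is dominated by a multiple of
$p_{k,2l}$ for every~$k$. Hence $\sF a \in \sO_T' \subset \sM$, and
$a \in \sM$ by~(2).
\end{proof}

\begin{remk}
As observed in~\cite{GBV88}, the twisted convolution on $\sM$ is
obtained from the product. Define it by
$\duo{R \tc S}{h} := \duo{R}{\check S \tc h}$. By \eqref{eq:Fourier},
$\check S \tc h = \Fbar S \x h$. Since $h \x \dl = Fh$,
\eqref{eq:M-product} gives $\dl \x S = \Fbar S$. Thus
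$R \tc S = R \x \dl \x S$, and as $\dl^* = \dl$, the space $\sM$ is an
associative $*$-algebra under $\tc$ too.
\end{remk}

\section{Conclusion}
\label{sec:conclusion}

The two analytic theorems on the Moyal algebra are cases of the single
inclusion $\sV_k' \x \sS_2 \subset \sV_{-k}$, where $\sV_k'$ stands for
the distributions satisfying~\eqref{eq:bound} for some $A$ and~$m$. A
tempered distribution belongs to \emph{some} $\sV_k'$, so its products
lie in the union $\sO_T$ of the scale. An element of $\sO_T'$ belongs
to \emph{every} $\sV_k'$, so its products lie in the
intersection~$\sS_2$.

Beyond calculus and Fourier inversion, Theorem~\ref{th:main} uses only
the closed graph theorem. The two other general facts quoted serve only
for the continuity in $T$ in Theorem~\ref{th:growth}, on which nothing
else depends. The Moyal series and the matrix presentation, also
treated in~\cite{GBV88}, are separate results; they are neither used
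nor reproved here.

\end{document}
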